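\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{convention}[lemma]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\dCE}{\mathrm d^{\mathrm{CE}}}
\DeclareMathOperator{\Tor}{Tor}

\title{Two-term lifts of symmetries of singular foliations}
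\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weak symmetry action of a Lie algebra $\g$ on a singular foliation lifts to a suitable universal Lie $\infty$-algebroid through a Lie $\infty$-morphism with only two Taylor coefficients. For $\g$ of finite dimension, it suffices to add a fixed acyclic complex of finite rank to a given universal Lie $\infty$-algebroid. In infinite rank, a closed formula works for every $\g$ and every foliation. Examples show that, in finite rank, neither the number two nor the hypothesis on $\g$ can be improved. Last, we construct a smooth singular foliation which is not induced by a Lie algebroid, even locally. This answers a question of Androulidakis and Zambon.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A singular foliation on a manifold $M$ is a locally finitely generated module $\F$ of vector fields, stable under the Lie bracket \cite{AS}. A Lie algebra $\g$ acts on its leaf space when one is given a \emph{weak symmetry action}, that is, a linear map $\varrho$ from $\g$ to the vector fields preserving $\F$ which respects brackets modulo $\F$.

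When $\F$ is regular, Cartan calculus lifts such an action to the leafwise de Rham complex. One takes the Lie derivatives $\Phi_0(x)$ along $\varrho(x)$ and the contractions $\Phi_1(x,y)$ with $\varrho([x,y])-[\varrho(x),\varrho(y)]$. When $\F$ is singular, the de Rham complex is replaced by the functions on a universal Lie $\infty$-algebroid $(E,Q)$ of $\F$ \cite{LLS,LL}. The main theorem of Louis \cite{Louis} states that $\varrho$ still lifts, uniquely up to homotopy, to an $L_\infty$-action on $(E,Q)$ in the sense of Mehta and Zambon \cite{MZ}. The lift is now a sequence $\Phi_0,\Phi_1,\Phi_2,\dots$ of multilinear maps produced by obstruction theory. Finiteness assumptions are relaxed in \cite[Theorem 3.3]{Louis} and in \cite{Thesis}, but, to our knowledge, no general bound on the number of terms is known beyond those which come from degree reasons.

How many terms are really needed, if one is free to choose $(E,Q)$? The answer is two, as in the regular case. Theorem \ref{thm:main} says that, for $\g$ of finite dimension, all the $\Phi_k$ with $k\geq2$ can be removed by adding to $E$ an acyclic complex which does not depend on the brackets of $E$ or on $\varrho$. The rank stays finite and the length does not increase. Theorem \ref{thm:bar} needs no hypothesis on $\g$ or on $\F$. It gives a canonical universal Lie $\infty$-algebroid, of infinite rank, on which Cartan calculus holds exactly. On it, every weak symmetry action has a two-term lift and every strict one has a strict lift.

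One would like to have Theorem \ref{thm:bar} in finite rank. We show that this fails in three ways. A strict action of $\R^2$ may have no strict lift, and an action of a Lie algebra of infinite dimension may have no two-term lift (Theorem \ref{thm:sharp}). So Theorem \ref{thm:main} is optimal.

The third failure concerns the foliation alone. The model of Theorem \ref{thm:bar} has no ternary bracket, so its first term is a Lie algebroid inducing $\F$. Androulidakis and Zambon \cite[Lemma 1.3]{AZ} found a foliation, not globally finitely generated, which is induced by no Lie algebroid of finite rank. They asked whether this can happen on a compact manifold, or locally; see also \cite{LLR}. A class obstructing Lie algebroids of \emph{minimal} rank was introduced in \cite{LLS}. In the other direction, Davis, Hung, Ko and Qi \cite{DHKQ} recently realized by a Lie algebroid the vector fields vanishing to a given order at a point. Theorem \ref{thm:AZ} settles both parts of the question with a smooth foliation on $\R^{10}$, generated by seven vector fields with compact support.

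The paper is organized as follows. Section \ref{sec:def} fixes the definitions. Section \ref{sec:main} states the two lifting theorems and proves the first one. Section \ref{sec:sharp} gives the obstructions in finite rank, and Section \ref{sec:AZ} treats the question of Androulidakis and Zambon. Theorem \ref{thm:bar} is proved in Appendix \ref{app}.

\section{Definitions of two-term and strict lifts}\label{sec:def}

\begin{convention}
$M$ is a smooth manifold $(\K=\R)$ or an affine variety $(\K=\mathbb C)$, and $\OO$ is its algebra of functions. Unadorned tensor products are over $\K$. In Sections \ref{sec:sharp} and \ref{sec:AZ}, everything is smooth.
\end{convention}

Let $\F\subset\X(M)$ be a singular foliation and $\mathfrak s(\F)=\{X\in\X(M)\mid[X,\F]\subset\F\}$. A \emph{weak symmetry action} of a Lie algebra $\g$ is a linear map $\varrho\colon\g\to\mathfrak s(\F)$ such that
\[
\chi(x,y):=\varrho([x,y])-[\varrho(x),\varrho(y)]\in\F\qquad\text{for all }x,y\in\g .
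\]
It is \emph{strict} if $\chi=0$.

A Lie $\infty$-algebroid is written $(E,Q)$, where $E=(E_{-i})_{i\geq1}$ and $Q$ is a homological derivation of degree $1$ of the algebra $\E=\Gamma(S(E^*))$. We write $\rho$ for its anchor, $\ell_k$ for its brackets and $\X_k(E)$ for the derivations of $\E$ of degree $k$. It has \emph{finite rank} if every $E_{-i}$ does, and \emph{length at most $n$} if $E_{-i}=0$ for $i>n$. It is a \emph{universal} Lie $\infty$-algebroid of $\F$ if $\cdots\to\Gamma(E_{-2})\to\Gamma(E_{-1})\to\F\to0$ is exact. Every resolution of $\F$ by vector bundles, called a \emph{geometric resolution}, carries such a structure \cite{LLS}. In infinite rank \cite{LL}, the $\Gamma(E_{-i})$ are replaced by free modules, and $\E$ is the algebra of graded symmetric $\OO$-multilinear forms on them.

\begin{definition}
A \emph{lift} of $\varrho$ to $(E,Q)$ is a Lie $\infty$-morphism from $\g$ to the differential graded Lie algebra $(\X_\bullet(E),[Q,\cdot\,])$, with Taylor coefficients $\Phi_k\colon\wedge^{k+1}\g\to\X_{-k}(E)$, such that $\Phi_0(x)[f]=\varrho(x)[f]$ for $f\in\OO$. We call it \emph{two-term} if $\Phi_k=0$ for $k\geq2$, and \emph{strict} if $\Phi_k=0$ for $k\geq1$.
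\end{definition}

The first equations satisfied by a lift are
\begin{align}
0&=[Q,\Phi_0(x)],\label{eq:1}\\
\Phi_0([x,y])-[\Phi_0(x),\Phi_0(y)]&=[Q,\Phi_1(x,y)],\label{eq:2}\\
\Phi_1([x,y],z)-[\Phi_0(x),\Phi_1(y,z)]+\circlearrowleft(x,y,z)&=[Q,\Phi_2(x,y,z)].\label{eq:3}
\end{align}
For a two-term lift, the only other equation says that the skew-symmetrization of $[\Phi_1(x,y),\Phi_1(z,t)]$ vanishes.

\begin{theorem}[{\cite[Theorem 2.4]{Louis}}]\label{thm:Louis}
A weak symmetry action on $\F$ has a lift to every universal Lie $\infty$-algebroid of $\F$ of finite rank. Any two such lifts are homotopic.
\end{theorem}

\begin{remark}\label{rmk:MZ}
Assume that $\g$ has a finite basis $(x_i)$, with dual basis $(\xi^i)$. Put $R=\wedge^\bullet\g^*$, with its Chevalley--Eilenberg differential $\dCE$. The degree along $R$ is called the \emph{$\xi$-degree}. By \cite[\S4]{MZ}, Lie $\infty$-morphisms from $\g$ to $\X_\bullet(E)$ correspond to homological derivations $Q'$ of $R\otimes\E$ of degree $1$ which restrict to $\dCE$ on $R$ and whose component of $\xi$-degree $0$ is $Q$. The component of $Q'-\dCE$ of $\xi$-degree $k+1$ encodes $\Phi_k$. The morphism lifts $\varrho$ when $Q'f=Qf+\sum_i\xi^i\varrho(x_i)[f]$ for $f\in\OO$.
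\end{remark}

\begin{remark}\label{rmk:linear}
A lift defines operators $\nabla_x$ on $\Gamma(E_{-1})$ and a map $\eta\colon\wedge^2\g\to\Gamma(E_{-1})$ by
\[
\langle\Phi_0(x)\alpha,e\rangle=\varrho(x)[\langle\alpha,e\rangle]-\langle\alpha,\nabla_xe\rangle,\qquad \Phi_1(x,y)\alpha=\langle\alpha,\eta(x,y)\rangle,\qquad\alpha\in\Gamma(E_{-1}^*).
\]
We have $\nabla_x(fe)=f\nabla_xe+\varrho(x)[f]e$. Equations \eqref{eq:1} and \eqref{eq:2}, evaluated on $\OO$, give $\rho(\nabla_xe)=[\varrho(x),\rho(e)]$ and $\rho\circ\eta=\chi$. If $\Phi_1=0$, then $[\nabla_x,\nabla_y]=\nabla_{[x,y]}$ by \eqref{eq:2}. If $\Phi_2=0$, then \eqref{eq:3} gives
\begin{equation}\label{eq:Bianchi}
\eta([x,y],z)-\nabla_x\eta(y,z)+\circlearrowleft(x,y,z)=0 .
\end{equation}
\end{remark}

\section{A two-term Lie $\infty$-morphism lifting a weak symmetry action}\label{sec:main}

Let $C=(C_{-i})_{i\geq1}$ be an acyclic complex of vector spaces of finite dimension. We denote by $E\oplus C$ the product of $(E,Q)$ with $C$, where $C$ has zero anchor and no bracket other than its differential. If $E$ is a universal Lie $\infty$-algebroid of $\F$, so is $E\oplus C$. Here is our main result.

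\begin{theorem}\label{thm:main}
Let $\g$ be a Lie algebra of finite dimension and let $1\leq n\leq\infty$. There is an acyclic complex $C$ of vector spaces of finite dimension, of length at most $n$ and depending only on $\dim\g$ and $n$, with the following property. Let $(E,Q)$ be a universal Lie $\infty$-algebroid of a singular foliation $\F$, of finite rank and of length at most $n$. Then
\begin{enumerate}
\item every weak symmetry action of $\g$ on $\F$ has a two-term lift to $E\oplus C$,
\item each of its lifts to $E\oplus C$ is homotopic to a two-term lift.
\end{enumerate}
\end{theorem}

In infinite rank, all hypotheses can be dropped.

\begin{theorem}\label{thm:bar}
Every singular foliation $\F$ has a canonical universal Lie $\infty$-algebroid $(B,Q)$, in general of infinite rank, with $\ell_k=0$ for $k\geq3$. It comes with linear maps $\Lie\colon\mathfrak s(\F)\to\X_0(B)$ and $\iota\colon\F\to\X_{-1}(B)$ such that $\Lie_X|_\OO=X$ and
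\begin{equation}\label{eq:Cartan}
\begin{gathered}
{}[Q,\Lie_X]=0,\qquad[Q,\iota_Y]=\Lie_Y,\qquad[\iota_Y,\iota_{Y'}]=0,\\
[\Lie_X,\Lie_{X'}]=\Lie_{[X,X']},\qquad[\Lie_X,\iota_Y]=\iota_{[X,Y]} .
\end{gathered}
\end{equation}
For every weak symmetry action $\varrho$ of any Lie algebra on $\F$, the formulas
\[
\Phi_0(x)=\Lie_{\varrho(x)},\qquad\Phi_1(x,y)=\iota_{\chi(x,y)}
\]
define a two-term lift of $\varrho$. It is strict when $\varrho$ is strict.
\end{theorem}

For a proof of Theorem \ref{thm:bar}, see Appendix \ref{app}.

\begin{remark}
In item 1 of Theorem \ref{thm:main}, universality only serves to provide an initial lift. The proof applies to any $L_\infty$-action of $\g$ on any Lie $\infty$-algebroid of finite rank. Its principle is to add coordinates which make the products $\xi^i\xi^j$ exact, and then to remove the higher terms by gauge transformations of the kind used in \cite[\S5]{MZ}.
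\end{remark}

\subsection{Cohomology of an auxiliary differential}

From now on in this section, $\g$ has finite dimension and $R=\bigoplus_jR^j=\wedge^\bullet\g^*$. The next lemma is a form of the Koszul property of Veronese subalgebras and modules, which is classical \cite[Chapter 3]{PP}. We prove the case that we need.

\begin{lemma}\label{lem:Koszul}
There are a graded vector space $Y=\bigoplus_{k\geq1}Y_k$, with $Y_k$ of degree $k$ and of finite dimension, and a derivation $\delta$ of $R\otimes S(Y)$ of degree $1$ vanishing on $R$, such that
\begin{enumerate}
\item $\delta^2=0$ and $\delta(Y_k)\subset R^2\otimes S(Y)_{k-1}$,
\item $\delta$ has no cohomology in $\xi$-degree $j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=P\oplus N$, where $P$ is the even part, a commutative algebra, and $N$ is the odd part. For a graded $P$-module $L$, let $t_i(L)$ be the top internal degree of $\Tor_i^P(L,\K)$. An exact sequence $\cdots\to L_1\to L_0\to L\to0$ gives $t_i(L)\leq\max_{0\leq j\leq i}t_{i-j}(L_j)$. Let $L\langle j\rangle$ stand for a finite sum of copies of $L$ with degrees raised by $j$. The Koszul resolution of $\K$ over $R$ has $j$-th term $R\langle j\rangle$. Its odd and even parts are exact sequences
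\begin{gather*}
\cdots\to P\langle3\rangle\to N\langle2\rangle\to P\langle1\rangle\to N\to0,\\
\cdots\to N\langle3\rangle\to P\langle2\rangle\to N\langle1\rangle\to P\to\K\to0 .
\end{gather*}
The first one gives $t_i(N)\leq2i+1$ by induction on $i$. Indeed, a free term contributes at most $i+1$, and for $j$ odd the term $L_j=N\langle j+1\rangle$ contributes at most $2(i-j)+1+(j+1)\leq2i+1$. The second one then gives $t_i(\K)\leq2i$, since a free term contributes at most $i$, and $N\langle j\rangle$ at most $2(i-j)+1+j\leq 2i$. The maximal ideal of $P$ starts in degree $2$, so $\Tor^P_i(\K,\K)$ is concentrated in degree $2i$.

By the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Av}, Tate's acyclic closure of $\K$ over $P$ is the minimal free resolution of $\K$. In characteristic zero it is a differential graded algebra $(P\otimes S(Y),\delta)$, with $Y_k$ of homological degree $k$ and of finite dimension. By the above, $S(Y)_k$ has internal degree $2k$, which proves item 1. Extend $\delta$ to $R\otimes S(Y)$. Its homology is $\K\oplus\Tor^P(N,\K)$. A non-zero class in $N^j\otimes S(Y)_i$ has internal degree $j+2i\leq2i+1$, so $j\leq1$. This proves item 2.
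\end{proof}

Let $Z_k$ be a copy of $Y_k$ placed in degree $k+1$, and $Z=\bigoplus_k Z_k$. Put
\[
\T=S(Y\oplus Z),\qquad\A=R\otimes\T\otimes\E .
\]
Let $\dd$ be the derivation of $\A$ which maps each $Y_k$ identically onto $Z_k$ and vanishes on $R$, $Z$ and $\E$. Extend $\delta$ to $\A$ by $\delta|_\E=0$ and $\delta(\dd y)=-\dd(\delta y)$. Then $\dd^2=\delta^2=[\dd,\delta]=0$.

Besides the degree and the $\xi$-degree, we use a third grading, the \emph{weight}. It is $0$ on $\E$, it is $1$ on $R^1$, and it is $2k$ on $Y_k$ and $Z_k$. Both $\dd$ and $\delta$ have weight $0$. Their $\xi$-degrees are $0$ and $2$ respectively. Notice that
\begin{equation}\label{eq:weight}
\text{the elements of $\A$ of degree $p$ have weights between $0$ and $2p$.}
\end{equation}

\begin{proposition}\label{prop:exact}
Let $\Theta$ be a derivation of $\A$ vanishing on $R$, of degree $1$, weight $w$ and $\xi$-degree $j\geq2$, such that $[\delta,\Theta]=0$. Then $\Theta=[\delta,\Xi]$ for a derivation $\Xi$ vanishing on $R$, of degree $0$, weight $w$ and $\xi$-degree $j-2$. If $\Theta$ vanishes on $\E$, so does $\Xi$.
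\end{proposition}

\begin{proof}
On $R\otimes\T=(R\otimes S(Y))\otimes S(Z)$, the map $\delta$ is the sum of $\delta\otimes\mathrm{id}$ and of terms which strictly lower the weight of the factor $S(Z)$. By Lemma \ref{lem:Koszul} and induction on that weight, every cocycle of $R\otimes\T$ of $\xi$-degree at least $2$ is a coboundary. Choose a linear map $h$ on $R\otimes\T$, homogeneous for the three gradings, such that $\delta hc=c$ for all these cocycles. Its extension $h\otimes\mathrm{id}$ to $\A$, still denoted by $h$, has the same property and is right $\E$-linear.

For $f\in\E$ we have $\delta\Theta f=0$, and we put $\Xi f=h\Theta f$. The Leibniz rule in any degree can be written $\Theta(ff')=\Theta(f)f'+(-1)^{|f||f'|}\Theta(f')f$. Hence $\Xi\colon\E\to\A$ is a derivation, and $[\delta,\Xi]=\Theta$ on $\E$.

We define $\Xi$ on a basis of $Y\oplus Z$ by induction on the weight. If $t$ is a basis element, $\delta t$ only involves $R$ and generators of lower weight. So $c=\Theta t+\Xi\delta t$ is already defined. It has $\xi$-degree $j$, and the induction hypothesis gives
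\[
\delta c=\delta\Theta t+(\Theta+\Xi\delta)\delta t=[\delta,\Theta]t=0 .
\]
Put $\Xi t=hc$. Then $[\delta,\Xi]t=\Theta t$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item 2 follows from item 1 and Theorem \ref{thm:Louis}. Let us prove item 1.

\smallskip
\noindent\emph{Step 1: the initial vector field.}
By Theorem \ref{thm:Louis} and Remark \ref{rmk:MZ}, there is a homological derivation $Q'$ of $R\otimes\E$ encoding a lift of $\varrho$. Extend $Q'$, $Q$ and $\dCE$ by zero on $\T$. Then $Q'+\dd$ is homological on $\A$.

Let $\gamma$ be the automorphism of $\A$ which fixes $R$, $Y$ and $\E$, and sends $\dd y$ to $\dd y+\delta y$. It preserves degree and weight, and it commutes with $Q$. One checks on generators that $\gamma\,\dd=(\dd+\delta)\gamma$. The weight $0$ part of $Q'$ is $Q$. Therefore $\widehat Q=\gamma(Q'+\dd)\gamma^{-1}$ is homological and has the form
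\begin{equation}\label{eq:form}
\widehat Q=D+\dCE+\sum_{w\geq1}\Theta_w,\qquad D=Q+\dd+\delta,
\end{equation}
where $\Theta_w$ has weight $w$ and vanishes on $R$. The $\xi$-degrees occurring in $\Theta_w$ lie between $0$ and $\dim\g$.

\smallskip
\noindent\emph{Step 2: gauge transformations.}
Suppose that $\Theta_1,\dots,\Theta_{w-1}$ only have components of $\xi$-degree at most $1$. Consider the weight $w$ part of $[\widehat Q,\widehat Q]=0$. It expresses $[D,\Theta_w]$ in terms of brackets between $\dCE,\Theta_1,\dots,\Theta_{w-1}$ and, if $w=1$, of $[D,\dCE]$. Hence $[D,\Theta_w]$ has no component of $\xi$-degree greater than $3$.

Let $\Theta$ be the component of $\Theta_w$ of top $\xi$-degree $j$, and assume $j\geq2$. The component of $[D,\Theta_w]$ of $\xi$-degree $j+2\geq4$ is $[\delta,\Theta]$, which therefore vanishes. Let $\Xi$ be given by Proposition \ref{prop:exact}. It has degree $0$ and positive weight, so it is locally nilpotent by \eqref{eq:weight}. Thus $e^\Xi$ is an automorphism of $\A$ fixing $R$. Replace $\widehat Q$ by $e^\Xi\widehat Qe^{-\Xi}$. This keeps the form \eqref{eq:form} and the terms of weight less than $w$. It replaces $\Theta_w$ by
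\[
\Theta_w+[\Xi,D]=(\Theta_w-\Theta)-[Q+\dd,\Xi],
\]
whose $\xi$-degrees are less than $j$. After finitely many such moves, $\Theta_w$ has $\xi$-degree at most $1$, and we pass to $w+1$.

By \eqref{eq:weight}, the moves of weight greater than $2p$ are the identity in degree $p$. The composition of $\gamma$ and of all the moves is thus a well-defined automorphism $G$ of $\A$, which fixes $R$ and $\OO$. We obtain $\widehat Q=G(Q'+\dd)G^{-1}$ of the form \eqref{eq:form}, with every $\Theta_w$ of $\xi$-degree at most $1$. In particular, $\widehat Q-\dCE$ has $\xi$-degree at most $2$.

\smallskip
\noindent\emph{Step 3: the two-term lift.}
The elements of $\A$ of weight $1$ lie in $R^1\otimes\E$. So a derivation of weight $1$ and $\xi$-degree at least $2$ vanishes on $\E$. By the last assertion of Proposition \ref{prop:exact}, the moves of weight $1$ fix $\E$, and so does $\gamma$. Hence, for $f\in\OO$, the element $G(Qf)-Qf$ has weight at least $2$. It follows that the component of
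\[
\widehat Qf=G(Qf)+\sum_i\xi^i\varrho(x_i)[f]
\]
in $R^1\otimes\OO$ is $\sum_i\xi^i\varrho(x_i)[f]$.

Modulo the ideal generated by $R^1$, the map $G$ induces an $\OO$-linear automorphism $G_0$ of $\T\otimes\E$. The component of $\widehat Q$ of $\xi$-degree $0$ is $G_0(Q+\dd)G_0^{-1}$. Conjugate $\widehat Q$ by $\mathrm{id}_R\otimes G_0^{-1}$. This preserves $\dCE$, the $\xi$-degrees, and the component in $R^1\otimes\OO$ just computed. The component of $\xi$-degree $0$ becomes $Q+\dd$. Now $(\T\otimes\E,Q+\dd)$ is the algebra of functions on $E\oplus C$, where $C$ is the acyclic complex dual to $(Y\oplus Z,\dd)$. By Remark \ref{rmk:MZ}, we have a two-term lift $(\Phi_0,\Phi_1)$ of $\varrho$ to $E\oplus C$. This proves the theorem for $n=\infty$.

\smallskip
\noindent\emph{Step 4: finite length.}
Let $n$ be finite. Let $\E'\subset\T\otimes\E$ be the subalgebra generated by $\E$ and by the $Y_k,Z_k$ with $k\leq n-1$. It is stable under $Q+\dd$. It is the algebra of functions on $E\oplus C'$, for an acyclic complex $C'$ of length at most $n$. It suffices to check that $\Phi_0$ and $\Phi_1$ preserve $\E'$.

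The algebra $\E'$ is generated in degrees at most $n$, and contains all the elements of degree less than $n$. This settles the case of $\Phi_1$, and that of $\Phi_0$ in degrees less than $n$. For $t\in\E'$ of degree $n$, write $\Phi_0(x)t=t'+y$ with $t'\in\E'$ and $y\in Y_n\otimes\OO$. Call decomposable a sum of products of two elements of positive degree. Every element of $\E'$ of degree $n+1$ is decomposable, and $\Phi_0(x)$ preserves decomposable elements. By \eqref{eq:1},
\[
\dd y=\Phi_0(x)(Q+\dd)t-(Q+\dd)t'-Qy
\]
is decomposable. Since it lies in $Z_n\otimes\OO$, it is zero. Hence $y=0$.
\end{proof}

\section{On two-term and strict lifts: obstructions in finite rank}\label{sec:sharp}

The coefficient $\Phi_1$ cannot vanish when $\varrho$ is not strict. We now show that it may be needed for strict actions too, and that the hypothesis on $\g$ in Theorem \ref{thm:main} is necessary.

\begin{theorem}\label{thm:sharp}
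\leavevmode
\begin{enumerate}
\item There are a singular foliation on $\R^2$, with a geometric resolution of length $2$, and a strict symmetry action of the Abelian Lie algebra $\R^2$ on it, such that $\Phi_1\neq0$ for every lift to every universal Lie $\infty$-algebroid of finite rank.
\item There are a singular foliation on $\R^7$, with a geometric resolution of length $4$, and a weak symmetry action of an Abelian Lie algebra of countable dimension on it, such that $\Phi_2\neq0$ for every lift to every universal Lie $\infty$-algebroid of finite rank.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of item 1]
Let $I\subset C^\infty(\R^2)$ be the ideal of functions $f$ such that, for every $n\in\mathbb Z$, the function $y\mapsto f(n,y)$ is divisible by $y^{n^2}$. Let $s=\sin\pi x$, and choose a smooth function $g$ with $g(n,y)=y^{n^2}$ for all $n$. A function vanishing on all the lines $x=n$ is divisible by $s$. It follows that $I=(s,g)$, and that the relations between $s$ and $g$ are the multiples of $(g,-s)$. Hence $\F=I\,\X(\R^2)$ is a singular foliation with a geometric resolution of length $2$. The vector fields
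\[
X_1=y\,\partial_y,\qquad X_2=\sin(\pi x)\,\partial_x
\]
commute and preserve $I$. They define a strict symmetry action of $\R^2$.

Suppose that a lift has $\Phi_1=0$. Then the operators $\nabla_1,\nabla_2$ of Remark \ref{rmk:linear} commute. Both restrict to the line $L=\{y=0\}$. As $X_1$ vanishes on $L$, the restriction of $\nabla_1$ is an endomorphism $\phi$ of the vector bundle $E_{-1}|_L$. From $[\nabla_2,\phi]=0$ we get $X_2[\operatorname{tr}\phi^k]=0$ for all $k$. So these traces are constant on $L$, and the spectrum of $\phi$ is the same at all points of $L$.

For $e\in\Gamma(E_{-1})$, put $\mu_n(e)=\partial_y^{n^2}\big(\rho(e)[x]\big)(n,0)$. Since $\rho(e)[x]\in I$, we have $\mu_n(fe)=f(n,0)\mu_n(e)$. So $\mu_n$ is a linear form on the fiber of $E_{-1}$ at $(n,0)$. It is non-zero because $g\,\partial_x\in\F$. Moreover $\rho(\nabla_1e)[x]=y\partial_y(\rho(e)[x])$, so that $\mu_n\circ\phi=n^2\mu_n$. The finite spectrum of $\phi$ thus contains every square, which is absurd.
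\end{proof}

\begin{proof}[Proof of item 2]
\emph{The foliation.}
On $\R^4$, consider the points $p_n=(n,0,0,0)$ for $n\geq1$, and disjoint balls centered at them. On the $n$-th ball, let $(x,u,x',u')$ be the standard coordinates translated to $p_n$, and put
\[
I=(x^{n+1},x^nu^n,u^{n+1}),\qquad I'=(x'^{\,n+1},x'^{\,n}u'^{\,n},u'^{\,n+1}).
\]
Let $(s,s',z)$ be coordinates on $\R^3$. Let $\mathcal J\subset C^\infty(\R^4\times\R^3)$ be the ideal of functions which lie in $I+I'$ over the $n$-th ball, for every $n$. Put $\F=\mathcal J\partial_z$.

Over the polynomial ring, the quotient by $I$ has a free resolution of ranks $(1,3,2)$. So the quotient by $I+I'$ has one of ranks $(1,6,13,12,4)$, for every $n$. It remains exact with smooth coefficients, because germs of smooth functions are flat over germs of analytic functions \cite{Mal}. On the punctured ball, this complex is split exact. Its kernels are trivial bundles there, as all real vector bundles on $S^3$ are trivial. It can thus be glued to a constant split exact complex on $\R^4\setminus\{p_1,p_2,\dots\}$. Hence $\F$ is a singular foliation with a geometric resolution of length $4$.

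\smallskip
\noindent\emph{The action.}
For a given $n$, let $U$ and $U'$ be the spaces of homogeneous polynomials of degree $n$ in $(x,u)$ and in $(x',u')$. Let $W=U\otimes U'$. Notice that $UU\subset I$ and $U'U'\subset I'$. Let $\g_n=U\oplus U'\oplus W$ and $\g=\bigoplus_n\g_n$, with zero bracket. Choose a function $\beta$ supported in the $n$-th ball and equal to $1$ near $p_n$. For $a\in U$, $a'\in U'$ and $w\in W$, put
\[
\varrho(a)=\beta a\,\partial_s,\qquad\varrho(a')=\beta a'\partial_{s'},\qquad\varrho(w)=\beta ss'w\,\partial_z .
\]
These vector fields preserve $\F$. Their only non-zero brackets are
\[
[\varrho(a),\varrho(w)]=\beta^2s'aw\,\partial_z,\qquad[\varrho(a'),\varrho(w)]=\beta^2sa'w\,\partial_z ,
\]
which lie in $\F$. So $\varrho$ is a weak symmetry action.

\smallskip
\noindent\emph{The obstruction.}
Suppose that a lift to $(E,Q)$ has $\Phi_2=0$. Let $r$ be the rank of $E_{-2}$, and fix $n\geq r^2+r$. We work with germs at $(p_n,0)$, and write $\m$ for the maximal ideal. Let $K\subset\Gamma(E_{-1})$ be the kernel of $\rho$. Then $\dim K/\m K\leq r$. Each $\varrho(v)$ vanishes at our point, so $\nabla_v$ acts on $K/\m K$. Let $U_0\subset U$, $U'_0\subset U'$ and $W_0\subset W$ be the subspaces on which this action is zero. Their codimensions are at most $r^2$.

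Let $\mu(f)$ be the Taylor coefficient of $(xux'u')^n$ in a germ $f$. The pairing $(w_1,w_2)\mapsto\mu(w_1w_2)$ on $W$ is non-degenerate, and $\dim(U_0\otimes U_0')\geq(n+1-r^2)^2>r^2$. So there are $a\in U_0$, $a'\in U_0'$ and $w=\sum_ib_ib_i'\in W_0$, with $b_i\in U$ and $b_i'\in U'$, such that $\mu(aa'w)\neq0$.

Choose sections $e_i,e_i'$ with $\rho(e_i)=ab_i\,\partial_z$ and $\rho(e_i')=a'b_i'\,\partial_z$. Since $\rho\circ\eta=\chi$, we have, modulo $K$,
\[
\eta(w,a)\equiv s'\sum_ib_i'e_i,\qquad\eta(a',w)\equiv-s\sum_ib_ie_i',\qquad\eta(a,a')\equiv0 .
\]
The operators $\nabla_a,\nabla_{a'},\nabla_w$ map $K$ into $\m K$. Also, $\nabla_{a'}e_i$ and $\nabla_ae_i'$ lie in $K$. Equation \eqref{eq:Bianchi} for the triple $(a,a',w)$ therefore gives
\[
\kappa:=\sum_i\big(a'b_i'\,e_i-ab_i\,e_i'\big)\in\m K .
\]

Write $\rho=(\lambda+\lambda')\partial_z$, where $\lambda$ and $\lambda'$ are $\OO$-linear forms with values in $I$ and $I'$. Then $\lambda(K)$, $\lambda(e_i')$ and $\lambda(e_i)-ab_i$ all lie in $I\cap I'$. No proper divisor of $(xux'u')^n$ belongs to both monomial ideals, so $\mu$ vanishes on $\m(I\cap I')$. Hence $0=\mu(\lambda(\kappa))=\mu(aa'w)$, a contradiction.
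\end{proof}

\begin{remark}
The last argument only uses $\g_n$. So, in Theorem \ref{thm:main}, the complex $C$ cannot be omitted, nor chosen independently of $\dim\g$.
\end{remark}

\section{A singular foliation which comes from no Lie algebroid}\label{sec:AZ}

In this section, Lie algebroids have finite rank. We say that a Lie algebroid $A$ \emph{induces} $\F$ if $\rho(\Gamma(A))=\F$.

\begin{theorem}\label{thm:AZ}
\leavevmode
\begin{enumerate}
\item For every $n\geq1$, there is a singular foliation $\F_n$ on $\R^{10}$, generated by seven polynomial vector fields, such that the rank $N$ of any Lie algebroid inducing $\F_n$ near the origin satisfies $\binom{N-1}{2}>n$.
\item There is a singular foliation on $\R^{10}$, generated by seven smooth vector fields with compact support, which is not induced by a Lie algebroid on any neighborhood of the origin.
\end{enumerate}
\end{theorem}

\begin{remark}
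Extending the generators by zero gives such an example on every compact manifold of dimension $10$. If $\ell_3=0$, then $E_{-1}$ is a Lie algebroid. So even the first term of the model of Theorem \ref{thm:bar} cannot be replaced by a bundle of finite rank.
\end{remark}

Our obstruction is a Chevalley--Eilenberg class of degree $3$ with values in relations between generators, like the class of \cite{LLS}. The new point is that it survives in every extension of small dimension.

\subsection{A class that small Lie algebras cannot kill}

Put $V_n=\R[t_1,t_2]/(t_1^n,t_2^n)$.

\begin{lemma}\label{lem:class}
Let $\mathfrak a$ be a real Lie algebra of dimension $N$. Let $\xi^1,\xi^2,\xi^3\in\mathfrak a^*$ be closed and linearly independent, and let $a\in\mathfrak a$ act on $V_n$ by $\xi^1(a)t_1+\xi^2(a)t_2$. If $\omega=\xi^1\wedge\xi^2\wedge\xi^3\otimes1$ is a coboundary in $\wedge^\bullet\mathfrak a^*\otimes V_n$, then $n<\binom{N-1}{2}$.
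\end{lemma}

\begin{proof}
Assume $n\geq\binom{N-1}2$. Put $k=\binom{N-2}2$ and $n'=n-k$, so that $n'\geq N-2$. The ideal $\h=\ker\xi^1\cap\ker\xi^2$ has dimension $N-2$, contains $[\mathfrak a,\mathfrak a]$, and acts trivially on $V_n$. Choose $a_1,a_2\in\mathfrak a$ with $\xi^i(a_j)=\delta^i_j$. They act on $H^\bullet(\h)$ by commuting operators $L_1,L_2$.

Let $\omega=\dd\sigma$. The forms $\omega$ and $\iota_{a_i}\omega$ restrict to zero on $\h$. So $\sigma|_\h$ is closed and, by Cartan's formula, its class in $H^2(\h)\otimes V_n$ is killed by $t_1+L_1$. It is then killed by $P(-t_1)$, where $P$ is the characteristic polynomial of $L_1$ on $H^2(\h)$. As $\deg P\leq k$, the element $P(-t_1)$ is a unit times $t_1^m$ with $m\leq k$. The class is therefore divisible by $t_1^{n'}$, and it vanishes with coefficients in the quotient $V_{n'}$. We pass to these coefficients. After subtracting a coboundary from $\sigma$, we have $\sigma|_\h=0$.

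By Cartan's formula again, the forms $\sigma_i=(\iota_{a_i}\sigma)|_\h$ are now closed. They lie in $H\otimes V_{n'}$, where $H=H^1(\h)\subset\h^*$. Evaluating $\omega=\dd\sigma$ on $(a_1,a_2,b)$, with $b\in\h$, gives
\begin{equation}\label{eq:class}
\xi^3|_\h\otimes1=(t_1+L_1)\sigma_2-(t_2+L_2)\sigma_1 .
\end{equation}
The element $\xi^3|_\h\in H$ is non-zero and is killed by $L_1$ and $L_2$. Project \eqref{eq:class} onto the joint generalized kernel $H_0\subset H$ of $L_1$ and $L_2$. On $H_0$ we have $L_i^{n'}=0$, since $\dim H_0\leq N-2$. So the map
\[
H_0\otimes V_{n'}\to H_0,\qquad\psi\otimes t_1^it_2^j\mapsto(-L_1)^i(-L_2)^j\psi
\]
is well defined. It sends the right-hand side of \eqref{eq:class} to $0$ and the left-hand side to $\xi^3|_\h$, a contradiction.
\end{proof}

\subsection{The polynomial foliations}

Fix $n\geq1$. In $\R[x,y,u,v]$, put $a=xu$, $b=yv$ and
\[
g=a-b,\qquad X=y\,\partial_u+x\,\partial_v,\qquad\mathfrak c=(x^{n+1},y^n),\qquad q_l=\frac{a^l-b^l}{a-b}.
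\]
Since $X[a]=X[b]=xy$, we have $X[g]=0$ and $X[q_l]=l\,xy\,q_{l-1}$. Define
\[
p_l=x^{n+1-l}y^{n-l}q_l\quad(0\leq l\leq n),\qquad p=p_n,\qquad h=\frac{q_{n+1}-g^n}{(n+1)\,y}.
\]
Here $h$ is a polynomial, because $q_{n+1}\equiv a^n\equiv g^n$ modulo $y$. We have $p_0=0$ and
\begin{equation}\label{eq:p}
X[p_l]=l\,p_{l-1},\qquad X[h]=p,\qquad pg=u^nx^{n+1}-xv^ny^n\in\mathfrak c .
\end{equation}

\begin{lemma}\label{lem:ann}
In the ring $\Lambda=\R[x,y,u,v]/\mathfrak c$, the annihilator of $g$ vanishes in degrees less than $2n-1$. In degree $2n-1$, it has the basis $p_1,\dots,p_n$.
\end{lemma}

\begin{proof}
The $p_l$ have degree $2n-1$, and $p_lg=x^{n+1-l}y^{n-l}(a^l-b^l)\in\mathfrak c$. They are independent in $\Lambda$, since they are non-zero there and have distinct degrees in $(u,v)$.

Every monomial can be written uniquely as $m\,a^ib^{k-i}$, with $m$ divisible neither by $a$ nor by $b$. Multiplication by $g$ is homogeneous for the resulting grading by $(m,k)$. So it suffices to consider $f=\sum_{i=i_0}^{i_1}c_i\,m\,a^ib^{k-i}$ with $fg=0$, whose two extreme terms are non-zero in $\Lambda$. The monomials $m\,a^ib^{k+1-i}$ with $i_0<i\leq i_1$ are then non-zero, so all the $c_i$ are equal. The two extreme terms of $fg$ must vanish. So the last term of $f$ has degree $n$ in $x$, and the first one has degree $n-1$ in $y$. Hence $f$ is a scalar multiple of $p_l$ times a monomial in $u,v$, where $l=i_1-i_0+1\leq n$.
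\end{proof}

Take a second copy of all these objects, denoted with primes, and two more variables $z,z'$. On $\R^{10}$, let $\F_n$ be generated by
\begin{gather*}
Y_1=X+ph'\,z'\partial_{z'},\qquad Y_2=X'+hp'\,z'\partial_{z'},\qquad Y_3=g\,\partial_z+g'\partial_{z'},\\
Y_4=x^{n+1}\partial_z,\qquad Y_5=y^n\partial_z,\qquad Y_6=x'^{\,n+1}\partial_{z'},\qquad Y_7=y'^{\,n}\partial_{z'} .
\end{gather*}
By \eqref{eq:p}, the only non-zero brackets $[Y_i,Y_j]$ with $i<j$ are
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[Y_1,Y_3]=-ph'\,Y_3+h'(u^nY_4-xv^nY_5),\qquad[Y_2,Y_3]=-h(u'^{\,n}Y_6-x'v'^{\,n}Y_7),\\
[Y_1,Y_k]=-ph'\,Y_k,\qquad[Y_2,Y_k]=-hp'\,Y_k\qquad(k=6,7).
\end{gathered}
\end{equation}
So $\F_n$ is a singular foliation. Let $c_{ij}^k$ be the structure functions displayed in \eqref{eq:brackets}.

\subsection{Proof of Theorem \ref{thm:AZ}}

\begin{proof}[Proof of item 1]
Let $\OO$ now be the ring of smooth germs at the origin, and $\m$ its maximal ideal. Consider the ideal
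\[
J=\{f\in\OO\mid fg\in\mathfrak c\,\OO\ \text{ and }\ fg'\in\mathfrak c'\OO\}\subset\m .
\]
Looking at the components along $\partial_u,\partial_{u'},\partial_z,\partial_{z'}$, we see that
\begin{equation}\label{eq:relation}
\textstyle\sum_kf_kY_k=0\quad\Longrightarrow\quad f_1=f_2=0\ \text{ and }\ f_3\in J .
\end{equation}
The ideal $J$ contains $pp'$ and is stable under $X,X',\partial_z,\partial_{z'}$. Hence $Y_1-X$, $Y_2-X'$ and $Y_3,\dots,Y_7$ map $J$ into $\m J$.

Let $f\in J$. Take its Taylor series, set $z=z'=0$, and reduce modulo $\mathfrak c+\mathfrak c'$. Each homogeneous component of the result lies in $\Lambda\otimes\Lambda'$ and is killed by $g$ and by $g'$. So it lies in the tensor product of the two annihilators. By Lemma \ref{lem:ann}, the components of degree less than $4n-2$ vanish, and the component $\pi(f)$ of degree $4n-2$ lies in the span of the $p_kp_l'$. By \eqref{eq:p}, we may identify this span with $V_n$, so that $pp'$ becomes $1$ and $X,X'$ become $t_1,t_2$. We obtain a linear map $\pi\colon J\to V_n$ such that
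\begin{equation}\label{eq:pi}
\pi(\m J)=0,\qquad\pi(pp')=1,\qquad\pi\circ Y_i=t_i\,\pi\ \ (i=1,2),\qquad\pi\circ Y_k=0\ \ (k\geq3).
\end{equation}

Let $A$ be a Lie algebroid of rank $N$ inducing $\F_n$ near the origin. Its anchor vanishes at the origin, so its fiber $\mathfrak a$ there is a Lie algebra. Choose $1$-forms $\xi^1,\dots,\xi^7$ on $A$ with $\rho=\sum_k\xi^k\otimes Y_k$. Since $\rho$ preserves brackets,
\[
\sum_k\Big(\dd_A\xi^k+\sum_{i<j}c_{ij}^k\,\xi^i\wedge\xi^j\Big)\otimes Y_k=0 .
\]
Put $\alpha=-ph'\,\xi^1$. By \eqref{eq:brackets} and \eqref{eq:relation}, we have $\dd_A\xi^1=\dd_A\xi^2=0$, and the $2$-form
\[
\sigma=\dd_A\xi^3+\alpha\wedge\xi^3
\]
takes its values in $J$. The function $ph'$ is killed by $Y_3,\dots,Y_7$, and $Y_2[ph']=pp'$. So $\dd_A\alpha=pp'\,\xi^1\wedge\xi^2$, and therefore
\begin{equation}\label{eq:key}
\dd_A\sigma+\alpha\wedge\sigma=\dd_A\alpha\wedge\xi^3=pp'\,\xi^1\wedge\xi^2\wedge\xi^3 .
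\end{equation}

The forms $\sigma$ and $\alpha$ vanish at the origin. Hence the values of $\xi^1,\xi^2,\xi^3$ at the origin are closed forms on $\mathfrak a$. They are linearly independent. Indeed, choose sections $e_j$ with $\rho(e_j)=Y_j$; then \eqref{eq:relation} gives $\xi^i(e_j)\equiv\delta^i_j$ modulo $\m$, for $i,j\leq3$.

By \eqref{eq:pi}, the map $\pi$ induces a chain map from the forms on $A$ with values in $J$ to $\wedge^\bullet\mathfrak a^*\otimes V_n$, for the action of Lemma \ref{lem:class}. It kills $\alpha\wedge\sigma$, whose values lie in $\m J$. Applying it to \eqref{eq:key} shows that $\xi^1\wedge\xi^2\wedge\xi^3\otimes1$ is a coboundary. Lemma \ref{lem:class} gives $n<\binom{N-1}2$.
\end{proof}

\begin{proof}[Proof of item 2]
We assemble the $\F_n$ with bump functions, as is done in \cite[Lemma 1.3]{AZ}. Since the number of generators is bounded, the pieces may accumulate at a point.

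Choose disjoint balls with centers $m_n$, contained in the unit ball and shrinking to the origin. Let $\beta_n$ be supported in the $n$-th ball and equal to $1$ near $m_n$. Let $Y_{i,n}$ and $c^k_{ij,n}$ be the generators and the structure functions of $\F_n$, translated to $m_n$. For $\varepsilon_n>0$, put
\[
\widetilde Y_{i,n}=\varepsilon_n\beta_nY_{i,n},\qquad
\widetilde c^{\,k}_{ij,n}=\varepsilon_n\big(\beta_nc^k_{ij,n}+Y_{i,n}[\beta_n]\,\delta^k_j-Y_{j,n}[\beta_n]\,\delta^k_i\big).
\]
These are supported in the $n$-th ball, and $[\widetilde Y_{i,n},\widetilde Y_{j,n}]=\sum_k\widetilde c^{\,k}_{ij,n}\widetilde Y_{k,n}$. Choose $\varepsilon_n$ so small that all their $C^n$-norms are at most $2^{-n}$. Then $\widetilde Y_i=\sum_n\widetilde Y_{i,n}$ and $\widetilde c^{\,k}_{ij}=\sum_n\widetilde c^{\,k}_{ij,n}$ are smooth, and $[\widetilde Y_i,\widetilde Y_j]=\sum_k\widetilde c^{\,k}_{ij}\widetilde Y_k$. So $\widetilde Y_1,\dots,\widetilde Y_7$ generate a singular foliation $\F$, which coincides near $m_n$ with a translate of $\F_n$.

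A Lie algebroid of rank $N$ inducing $\F$ near the origin would induce $\F_n$ near $m_n$ for all large $n$. This contradicts item 1.
\end{proof}

The foliation of item 2 is not analytic, and both examples of Theorem \ref{thm:sharp} use infinitely many points going to infinity. Our methods leave the following open.

\medskip
\noindent\textbf{Question.} Is every real analytic singular foliation locally induced by a Lie algebroid? Does a strict analytic symmetry action of a Lie algebra of finite dimension on such a foliation always have, locally, a strict lift of finite rank?

\appendix
\section{Proof of Theorem \ref{thm:bar}}\label{app}

We use the bar resolution. Resolving Lie algebroids by action algebroids is a known device, see \cite{Nuiten}. What we need is that this resolution carries an exact Cartan calculus.

\begin{proof}[Proof of Theorem \ref{thm:bar}]
Let $\mathfrak l$ be a Lie algebra with a morphism $\rho\colon\mathfrak l\to\X(M)$. Then $T\mathfrak l=\OO\otimes\mathfrak l$ is a Lie--Rinehart algebra, with anchor $f\otimes u\mapsto f\rho(u)$ and bracket
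\begin{equation}\label{eq:action}
[f\otimes u,f'\otimes u']=ff'\otimes[u,u']+f\rho(u)[f']\otimes u'-f'\rho(u')[f]\otimes u .
\end{equation}
The functor $T$ turns morphisms of Lie algebras over $\X(M)$ into morphisms of Lie--Rinehart algebras. The map $u\mapsto1\otimes u$ is a morphism of Lie algebras over $\X(M)$. If $\mathfrak l$ is a Lie--Rinehart algebra, the multiplication $T\mathfrak l\to\mathfrak l$ is a morphism of Lie--Rinehart algebras. Therefore
\[
\mathcal B_n=T^{n+1}\F=\OO^{\otimes(n+1)}\otimes\F,\qquad n\geq0,
\]
is a simplicial Lie--Rinehart algebra. Its faces $d_i$ multiply adjacent factors, and its degeneracies $s_i$ insert $1$. As a simplicial $\OO$-module, it is the bar resolution of $\F$. Its normalized complex
\[
N_n=\bigcap_{i\geq1}\ker d_i\;\simeq\;\OO\otimes(\OO/\K)^{\otimes n}\otimes\F
\]
is thus a free resolution of $\F$.

The shuffle bracket $[b,b']=\sum\pm[s_\nu b,s_\mu b']$ makes $N$ a differential graded Lie algebra \cite[Part I, \S4]{Quillen}. For $b\in N_n$ with $n\geq1$, we have $\rho(s_\nu b)=\rho(b)=\rho(d_1b)=0$, so the bracket with $b$ is $\OO$-linear. For $b\in N_0$ and $b'\in N_n$, the bracket is $[s_0^nb,b']$, which satisfies the Leibniz rule with anchor $\rho(b)$. Placing $N_n$ in degree $-n-1$, we obtain a universal Lie $\infty$-algebroid $(B,Q)$ of $\F$ with $\ell_k=0$ for $k\geq3$.

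A symmetry $X\in\mathfrak s(\F)$ acts on $\OO$ and on $\F$. It therefore acts on $\mathcal B_n$ by the Leibniz rule, through an operator $\nabla_X$. This operator commutes with faces and degeneracies. By \eqref{eq:action} and induction on $n$, it is a derivation of the bracket and is compatible with the anchor. Also, $[\nabla_X,\nabla_{X'}]=\nabla_{[X,X']}$. Let $\Lie_X$ be the derivation that it induces on functions. For $Y\in\F$, let $\iota_Y$ be the contraction with $1\otimes Y\in N_0$. All the relations \eqref{eq:Cartan} follow at once, except $[Q,\iota_Y]=\Lie_Y$.

By Cartan's formula, $[Q,\iota_Y]$ is the derivation induced by the bracket with $1\otimes Y$. On $N_n$, this is the bracket with $s_0^n(1\otimes Y)=1\otimes\dots\otimes1\otimes Y$. Equation \eqref{eq:action} gives $[1\otimes u,f\otimes u']=\rho(u)[f]\otimes u'+f\otimes[u,u']$. By induction on $n$, the bracket with $1\otimes\dots\otimes1\otimes Y$ is $\nabla_Y$. This proves \eqref{eq:Cartan}.

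Finally, put $\Phi_0=\Lie\circ\varrho$ and $\Phi_1=\iota\circ\chi$. Equations \eqref{eq:1} and \eqref{eq:2} follow from \eqref{eq:Cartan}, as does the vanishing of $[\Phi_1(x,y),\Phi_1(z,t)]$. The left-hand side of \eqref{eq:3} is the image under $\iota$ of
\[
\chi([x,y],z)-[\varrho(x),\chi(y,z)]+\circlearrowleft(x,y,z),
\]
which vanishes by the Jacobi identities of $\g$ and $\X(M)$. So $(\Phi_0,\Phi_1)$ is a two-term lift, and it is strict when $\chi=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} I. Androulidakis and G. Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. 626 (2009), 1--37.

\bibitem{AZ} I. Androulidakis and M. Zambon, \emph{Smoothness of holonomy covers for singular foliations and essential isotropy}, Math. Z. 275 (2013), 921--951.

\bibitem{Av} L. L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

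\bibitem{DHKQ} A. Davis, C.-Y. Hung, S. Ko and K. Qi, \emph{Finite-rank Lie algebroids for singular foliations of prescribed vanishing order}, arXiv:2608.07351.

\bibitem{LLS} C. Laurent-Gengoux, S. Lavau and T. Strobl, \emph{The universal Lie $\infty$-algebroid of a singular foliation}, Doc. Math. 25 (2020), 1571--1652.

\bibitem{LL} C. Laurent-Gengoux and R. Louis, \emph{Lie--Rinehart algebras $\simeq$ acyclic Lie $\infty$-algebroids}, J. Algebra 594 (2022), 1--53.

\bibitem{LLR} C. Laurent-Gengoux, R. Louis and L. Ryvkin, \emph{An invitation to singular foliations}, arXiv:2407.14932.

\bibitem{Louis} R. Louis, \emph{On symmetries of singular foliations}, arXiv:2203.01585.

\bibitem{Thesis} R. Louis, \emph{Universal higher Lie algebras of singular spaces and their symmetries}, Ph.D. thesis, arXiv:2301.08335.

\bibitem{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

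\bibitem{MZ} R. Mehta and M. Zambon, \emph{$L_\infty$-algebra actions}, Differential Geom. Appl. 30 (2012), 576--587.

\bibitem{Nuiten} J. Nuiten, \emph{Homotopical algebra for Lie algebroids}, Appl. Categ. Structures 27 (2019), 493--534.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Quillen} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\end{thebibliography}
\end{document}
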